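\documentclass[11pt]{amsart}
\usepackage{geometry,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}_\theta}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title[Quantum Cartan Subalgebras with Simple Spectrum]{Cartan Subalgebras with Simple Spectrum for Quantum Symmetric Pair Coideals}
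\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 17B37, Secondary 17B10}
\keywords{Quantum symmetric pairs, Cartan subalgebras, centralizers, $K$-matrices}

\begin{abstract}
Letzter proved that every quantum symmetric pair coideal subalgebra contains a quantum Cartan subalgebra acting semisimply on finite-dimensional unitary modules. We show that, unless the group-like elements already generate one, a quantum Cartan subalgebra can be chosen to be diagonalizable with one-dimensional weight spaces on every finite-dimensional simple module that has a classical limit. This holds in all finite types, for all specializable parameters, and without unitarity. The proof rests on the fact that the centralizer of a Levi coideal subalgebra specializes onto the entire classical centralizer. We also show that in general no quantum Cartan subalgebra has the classical weight multiplicities.
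\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\fg$ be a complex semisimple Lie algebra and let $\fk$ be the subalgebra fixed by an involution $\theta$. The theory of quantum symmetric pairs replaces $U(\fk)$ by a right coideal subalgebra $\cB$ of $U_q(\fg)$. The group $\cT$ of group-like elements of $\cB$ usually has smaller rank than $\fk$, so it does not suffice for a theory of weights. Write $m$ for the difference of the two ranks. By a \emph{quantum Cartan subalgebra} of $\cB$ we mean a commutative subalgebra
\[
\cH=\C(q)[\cT][H_1,\dots,H_m]
\]
which is a polynomial ring over $\C(q)[\cT]$ and specializes at $q=1$ to the enveloping algebra of a Cartan subalgebra of $\fk$. The main theorem of Letzter's paper \cite{L2} produces such a subalgebra. Its generators are fixed by a Chevalley antiautomorphism, and hence act semisimply on finite-dimensional unitary modules.

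That theorem gives no information on the size of the weight spaces, or on modules that are not unitary. Finer results have since been obtained for particular families. Wenzl \cite{We} treats type AI, and Watanabe \cite{Wa} develops a highest weight theory in several types. Stroppel and Wang \cite{SW} study weight modules for $\mathfrak{gl}_2\times\mathfrak{gl}_2\subset\mathfrak{gl}_4$, and higher rank pairs of type AIII are studied in \cite{Wan} and \cite{X}. Here we strengthen Letzter's theorem by an argument that is uniform in the type.

We keep one idea from \cite{L2}: the generators commute because they are attached to a chain of Levi subalgebras, and each centralizes the next member of the chain. Letzter lifts particular linear invariants of these subalgebras. Our first result lifts all invariants. For a $\theta$-stable set $J$ of simple roots, let $\fk_J\subseteq\fk$ and $\cB_J\subseteq\cB$ be the corresponding subalgebras. Let $\check\cB$ be the enlargement of $\cB$ by Laurent series in $q-1$ and by roots of elements of $\cT$, restricted to elements that are regular at $q=1$ (Section \ref{section:coideals}).

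\begin{thmA}[Corollary \ref{cor:centralizer}]
Every element of $U(\fk)$ that commutes with $\fk_J$ is the specialization of an element of $\check\cB$ that commutes with $\cB_J$.
\end{thmA}

Theorem A lets us prescribe the first order term in $q-1$ of each Cartan generator. We choose this term so that it resolves all multiplicities in the branching from one member of the chain to the next. In the following statement, modules are finite-dimensional and scalars are extended to the algebraically closed field of Puiseux series in $q-1$. A module is \emph{specializable} if it has a lattice at $q=1$ (Section \ref{section:specializable}). Every $\cB$-submodule of a type $1$ module for $U_q(\fg)$ is specializable.

\begin{thmB}[Theorem \ref{theorem:main} and Corollary \ref{cor:main}]
Let the parameters of $\cB$ be specializable and assume $m\geq1$. Then $\cB$ contains a quantum Cartan subalgebra $\cH$, defined over $\C(q)$, with the following properties.
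\begin{itemize}
\item[(i)] Every simple specializable $\cB$-module is a direct sum of one-dimensional weight spaces for $\cH$.
\item[(ii)] A simple $\cB$-submodule of a type $1$ module for $U_q(\fg)$ is determined, among such modules, by any one of its weights. If $\fk$ is semisimple, this holds among all simple specializable modules.
\item[(iii)] $\cH$ acts semisimply on all type $1$ modules for $U_q(\fg)$, and it lies in a unique maximal commutative subalgebra of $\cB$.
\item[(iv)] If $\cB$ is stable under a Chevalley antiautomorphism, as in \cite{L2}, then the $H_j$ are fixed by it. In particular, $\cH$ acts semisimply on unitary modules.
\end{itemize}
\end{thmB}

When $m=0$ there is nothing to choose, since $\C(q)[\cT]$ is the only quantum Cartan subalgebra. Among irreducible pairs with $\theta\ne\id$, this happens for the diagonal pairs and for types AII, DII and EIV. Our generators depend on generic choices, so they do not in general satisfy the normalization that singles out those of \cite{L2}.

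One might instead hope for a quantum Cartan subalgebra whose weight spaces in all $U_q(\fg)$-modules have the classical dimensions. We prove in Proposition \ref{prop:example} that none exists already for $\fg=\mathfrak{sl}_3$. So classical weight spaces must in general split, and Theorem B says that on simple specializable modules they can be split completely. We do not know whether semisimplicity can be extended to all simple modules that are neither specializable nor unitary.

Theorem A is closest to work on the center, which is the case $\cB_J=\cB$. The center was determined by Kolb and Letzter \cite{KL}, and Kolb \cite{Ko2} obtained central elements as traces of the universal $K$-matrix of Bao--Wang and Balagovi\'c--Kolb \cite{BW,BK}. Our proof extends that use of the $K$-matrix, in the form given by Appel and Vlaar \cite{AV1,AV2}. Specializable modules were introduced in \cite{L1}. Kolb and Meereboer \cite{KM} point out that the specialization theorem stated there needs absolute simplicity, and prove a version for integrable modules under that assumption. The version needed here is Lemma \ref{lemma:simple}. The classical input for Theorem B(i) is the simple spectrum theorem for shift of argument algebras, due to Feigin, Frenkel and Rybnikov \cite{FFR} and, for their limits, to Halacheva, Kamnitzer, Rybnikov and Weekes \cite{HKRW}.

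Section \ref{section:classical} contains the classical preparations. Section \ref{section:qsp} recalls quantum symmetric pairs and their $K$-matrices. Theorem A is proved in Section \ref{section:lifting} and Theorem B in Section \ref{section:cartan}. Section \ref{section:example} treats $\mathfrak{sl}_3$.

\section{Cartan Subalgebras of the Fixed Lie Subalgebra}\label{section:classical}

\subsection{Basic Notation}
Fix a triangular decomposition of $\fg$ with Cartan subalgebra $\fh$, roots $\Delta$, simple roots $\pi$ and root lattice $Q$. We take $\theta$ maximally split in the sense of \cite[Section 2.4]{L2}. Let $\pi_\theta$ be the set of simple roots fixed by $\theta$. Set
\[
\fh_\theta=\fh\cap\fk,\qquad \Delta_\theta=\{\beta\in\Delta\mid\theta(\beta)=-\beta\},\qquad m=\operatorname{rank}\fk-\dim\fh_\theta .
\]
We give $\fg$ the $\theta$-invariant bilinear form used to define $U_q(\fg)$.

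A subset $J\subseteq\pi$ determines a root system $\Delta(J)$ and a semisimple subalgebra $\fg_J$. We call $J$ \emph{$\theta$-stable} if $\theta$ preserves $\Delta(J)$. In that case $\theta$ restricts to a maximally split involution of $\fg_J$, and we set
\[
\fk_J=(\fg_J+\fh)^\theta=\fg_J^\theta+\fh_\theta .
\]
The centralizer of $\fh_\theta$ in $\fg_J+\fh$ is spanned by $\fh$ and the root spaces for $\Delta_\theta\cap\Delta(J)$. So $\fh_\theta$ is a Cartan subalgebra of $\fk_J$ exactly when this set of roots is empty. A \emph{Levi subalgebra} of a reductive Lie algebra is the centralizer of a set of commuting semisimple elements.

\subsection{A Chain of Levi Subalgebras}
The following is a variant of \cite[Theorem A]{L2}. We need the additional fact that each step is a Levi subalgebra.

\begin{theorem}\label{theorem:chain}
Assume $m\geq1$. There are $\theta$-stable sets $\pi=J_1\supset\dots\supset J_m\supset J_{m+1}=\emptyset$ and roots $\beta_j\in\Delta_\theta\cap\Delta(J_j)$ with the following property. Put $\fk_j=\fk_{J_j}$, and let $x_j$ span the line $\fk\cap(\fg_{\beta_j}+\fg_{-\beta_j})$. Then $x_j$ is semisimple, it commutes with $\fk_{j+1}$, and
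\[
\fl_j=\fk_{j+1}\oplus\C x_j
\]
is a Levi subalgebra of $\fk_j$. In particular, $\ft=\fh_\theta\oplus\bigoplus_j\C x_j$ is a Cartan subalgebra of $\fk$.
\end{theorem}

\begin{proof}
Let $J$ be $\theta$-stable with $\Delta_\theta\cap\Delta(J)\neq\emptyset$. Choose an irreducible component of $\Delta(J)$ that meets $\Delta_\theta$, and a root $\beta$ of maximal length in the intersection. The restricted Weyl group of $(\fg_J,\theta)$ is induced by Weyl group elements commuting with $\theta$. Hence we may take $\beta$ dominant for $J$.

The roots of $\Delta(J)$ orthogonal to $\beta$ then form $\Delta(J^0)$ for a $\theta$-stable set $J^0\subset J$. Let $J'$ be the union of those connected components of $J^0$ that are not contained in $\pi_\theta$. It is $\theta$-stable too.

We claim that $\fg_{J'}$ commutes with $\fg_{\pm\beta}$. This is clear if $\beta$ is long. If $\beta$ is short, its component has no long root in $\Delta_\theta$. By Araki's list \cite{A} it has type BII, FII or CII, and $\beta$ is its highest short root. In types BII and FII, all simple roots of the component that are orthogonal to $\beta$ lie in $\pi_\theta$. In type CII we have $\beta=\epsilon_1+\epsilon_2$. The orthogonal simple roots are $\alpha_1\in\pi_\theta$, which is isolated in $J^0$, and $\alpha_3,\dots,\alpha_n$, which are strongly orthogonal to $\beta$. This proves the claim.

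Let $x$ span $\fk\cap(\fg_\beta+\fg_{-\beta})$. An element of the subgroup $SL_2$ attached to $\beta$ conjugates the coroot $h_\beta$ to a multiple of $x$. It fixes $\ker\beta\subset\fh$ and $\fg_{J'}$ pointwise. In $\fg_J+\fh$, the centralizer of $h_\beta$ and the coroots $h_\alpha$, $\alpha\in J^0\setminus J'$, is $\fg_{J'}+\fh$. So the centralizer of $x$ and these $h_\alpha$ is $\fg_{J'}+\ker\beta+\C x$. Since $h_\alpha\in\fh_\theta\subseteq\ker\beta$, taking fixed points shows that $\fk_{J'}\oplus\C x$ is a Levi subalgebra of $\fk_J$.

Start with $J=\pi$ and repeat until $\Delta(J')$ misses $\Delta_\theta$. The rank of $\fk_J$ drops by one at each step, so there are $m$ steps. At the last step $\fh_\theta\oplus\C x_m$ is a Cartan subalgebra of $\fk_m$, so we may replace the last $J'$ by $\emptyset$.
\end{proof}

\subsection{Resolving Multiplicities}
Let $\fr$ be semisimple with Levi subalgebra $\fl$. We use the following result of \cite[Sections 10 and 11]{HKRW}. There is a commutative subalgebra $\mathcal A\subset U(\fr)$, generated by finitely many elements of $U(\fr)^{\fl}$ together with elements of $U(\fl)$, which is diagonalizable with simple spectrum on every finite-dimensional simple $\fr$-module. It is the limit shift of argument algebra at a real point of the De Concini--Procesi space lying over an element with centralizer $\fl$.

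\begin{lemma}\label{lemma:y}
Let $\fl$ be a Levi subalgebra of a reductive Lie algebra $\fr$. There is $y\in U(\fr)^{\fl}$ which is diagonalizable on every finite-dimensional simple $\fr$-module, with eigenspaces that are simple $\fl$-modules. If $*$ is a conjugate linear involutive antiautomorphism of $\fr$ preserving $\fl$, we may take $y^*=y$.
\end{lemma}

\begin{proof}
The center of $\fr$ lies in $\fl$ and acts by scalars, so we may assume $\fr$ semisimple. Let $a_1,\dots,a_n$ consist of the generators of $\mathcal A$ in $U(\fr)^\fl$ and generators of the center of $U(\fl)$. They commute and are diagonalizable on each simple module $L$. A joint eigenspace has the form $L'\otimes\C^k$ with $L'$ a simple $\fl$-module. Since $\mathcal A$ acts on it through the first factor, $k=1$. Thus the $a_i$ have simple joint spectrum on the space $L^+$ of $\fl$-highest weight vectors.

Let $S$ be the span of the $a_i$, and of the $a_i^*$ if $*$ is given. For each $L$, the elements of $S$ with distinct eigenvalues on $L^+$ form a nonempty Zariski open set. There are countably many $L$. So these sets have a common point $y$, which can be chosen in any real form of $S$.
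\end{proof}

\section{Quantum Symmetric Pairs}\label{section:qsp}

\subsection{Quantized Enveloping Algebras and Lattices}
Let $U=U_q(\fg)$ be generated over $\C(q)$ by $E_i$, $F_i$ and $K_\gamma$, $\gamma\in Q$. We use the coproduct of \cite{Ko1} and write it as $\Delta(u)=\sum u_{(1)}\otimes u_{(2)}$. Let $U^0$ be the span of the $K_\gamma$, and let $U_J=U_q(\fg_J)\subseteq U$.

Put $\hbar=q-1$. Let $\bU$ be the $\hbar$-adic quantized enveloping algebra over $\C[[\hbar]]$, and denote the reduction map $\bU\to\bU/\hbar\bU=U(\fg)$ by $u\mapsto\bar u$. We regard $U$ as a subalgebra of $\bU[\hbar^{-1}]$. In $\bU$, the element $K_\gamma$ makes sense for every $\gamma\in\mathbb{Q}\pi$. For a subalgebra $S\subseteq U$, set $\hat S=S\cap\bU$. The specialization of $S$ is the image of $\hat S$ in $U(\fg)$.

A \emph{$\bU$-lattice} is a $\bU$-module $V$ that is free of finite rank over $\C[[\hbar]]$. Every finite-dimensional $\fg$-module has the form $\bar V=V/\hbar V$. Every finite-dimensional $U$-module of type $1$ comes from a $\bU$-lattice after extension of scalars. For $\bU$-lattices $V$ and $W$, the reduction map
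\begin{equation}\label{eq:full}
\Hom_{U_J\cT}(V,W)\longrightarrow\Hom_{\fg_J+\fh_\theta}(\bar V,\bar W)\quad\text{is onto},
\end{equation}
where $\cT=\{K_\gamma\mid\gamma\in Q^\theta\}$. Indeed, the left side is a saturated submodule of $\Hom(V,W)$, and by characters its rank equals the dimension of the right side.

\subsection{Coideal Subalgebras}\label{section:coideals}
Let $\theta_q$ be the automorphism of $U$ lifting $\theta$ that is defined in \cite{Ko1}. The algebra $\cB$ is generated by $\cT$, $U_{\pi_\theta}$ and
\[
B_i=F_i+c_i\theta_q(F_iK_i)K_i^{-1}+s_iK_i^{-1},\qquad\alpha_i\notin\pi_\theta ,
\]
with parameters subject to the usual conditions \cite[Section 5]{BK}. We assume throughout that they are \emph{specializable}: $c_i,s_i\in\C(q)$ are regular at $q=1$, and $c_i(1)=1$. Then $\cB$ specializes to $U(\fk)$ \cite[Section 10]{Ko1}. Put $B_i=F_i$ for $\alpha_i\in\pi_\theta$.

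For $J$ $\theta$-stable, let $\cB_J$ be generated by $\cT$, $U_{J\cap\pi_\theta}$ and the $B_i$ with $\alpha_i\in J$. It is the product of $\cT$ with a quantum symmetric pair coideal subalgebra of $U_J$. Hence it specializes to $U(\fk_J)$, and
\begin{equation}\label{eq:coideal}
\Delta(\cB_J)\subseteq\cB_J\otimes U_J\cT .
\end{equation}
The standard basis of $\cB$ \cite[Section 6]{Ko1} shows that $\cB_J=\cB\cap U_JU^0$.

Let $\bB_J$ be the closure of $\hat\cB_J$ in $\bU$. Then $\bB_J\cap\hbar\bU=\hbar\bB_J$ and $\bB_J/\hbar\bB_J=U(\fk_J)$. Define
\[
\check\cB_J=\bU\cap\sum_{\gamma\in(\mathbb{Q}\pi)^\theta}\C((\hbar))\,K_\gamma\,\cB_J .
\]
Only finite sums are allowed here. The elements $(K_\gamma-1)/\hbar$, $\gamma\in Q^\theta$, reduce to a spanning set of $\fh_\theta$. Therefore
\begin{equation}\label{eq:dense}
\C(q)[\cT]\ \text{is $\hbar$-adically dense in}\ U(\fh_\theta)((\hbar)).
\end{equation}
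It follows that $\hat\cB_J\subseteq\check\cB_J\subseteq\bB_J$. We drop the subscript when $J=\pi$.

A \emph{Chevalley antiautomorphism} is a conjugate linear involutive antiautomorphism $\kappa$ of $U$ that fixes $q$ and the $K_\gamma$ and sends $E_i$ to $a_iF_iK_i$, where $a_i\in\mathbb{R}(q)$ has neither a zero nor a pole at $q=1$. It extends to $\bU$ and reduces to an antiautomorphism $*$ of $\fg$ that exchanges opposite root spaces. If $\kappa$ preserves $\cB$, then it preserves each $\cB_J$ and each $\check\cB_J$.

\subsection{The $K$-matrix}
There is an algebra automorphism $\phi$ of $U$ which is the identity on $U_{\pi_\theta}$ and satisfies
\[
\phi(K_\gamma)=K_{\theta(\gamma)},\qquad B_i=F_i+\phi(F_i)+s_iK_i^{-1}\quad(\alpha_i\notin\pi_\theta).
\]
This is the lift of $\theta$ used in \cite{AV1,AV2}, with the parameters $c_i$ absorbed into it. On generators it differs from $\theta_q$ by group-like elements and by scalars that are units at $q=1$. So it extends to $\bU$, and it reduces to $\theta$. Put $\psi=\phi^{-1}$, and write $V^\psi$ for a module $V$ with its action composed with $\psi$.

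Let $\mathcal R$ be the universal $R$-matrix with $\mathcal R\Delta=\Delta^{\rm op}\mathcal R$ whose first leg lies in the lower Borel part. Then
\begin{equation}\label{eq:R}
\mathcal R\equiv1+\hbar r\pmod{\hbar^2},\qquad r+r_{21}=2\Omega_\fg ,
\end{equation}
where $\Omega_\fg\in\fg\otimes\fg$ is the Casimir tensor. The next theorem goes back to \cite{BW,BK,Ko2}. For arbitrary parameters it is proved in \cite{AV1,AV2}.

\begin{theorem}\label{theorem:K}
There is a formal sum $\Upsilon=\sum_{\mu\geq0}\Upsilon_\mu$, with $\Upsilon_\mu\in U^+_\mu$ and $\Upsilon_0=1$, such that $\Upsilon b=\psi(b)\Upsilon$ for all $b\in\cB$. For a finite-dimensional type $1$ module $V$, let $\mathbb K_V$ be obtained from
\[
(\id\otimes\psi)(\mathcal R_{21})\,(1\otimes\Upsilon)\,\mathcal R
\]
by letting the second leg act on $V$. Then the matrix entries of $\mathbb K_V$ lie in the span of the elements $K_\gamma b$ with $\gamma\in(\mathbb{Q}\pi)^\theta$ and $b\in\cB$. Moreover,
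\[
\mathbb K_V\,\Delta(b)=(\id\otimes\psi)(\Delta(b))\,\mathbb K_V\qquad(b\in\cB).
\]
\end{theorem}

\begin{lemma}\label{lemma:K}
For a $\bU$-lattice $V$, we have $\mathbb K_V\in\check\cB\otimes\End V$ and
\[
\mathbb K_V\equiv1+\hbar\bigl(r+(\id\otimes\theta)(r_{21})+1\otimes a_V\bigr)\pmod{\hbar^2}
\]
for some $a_V\in\End\bar V$.
\end{lemma}

\begin{proof}
By Theorem \ref{theorem:K} and \eqref{eq:R}, it suffices to show that $\Upsilon_\mu\in\hbar\bU$ for $\mu>0$. We use induction on $\mu$. Write $B_i=F_i+u_i$ and $\psi(B_i)=F_i+u_i'$. The elements $u_i,u_i'\in\bU$ are sums of vectors of weight $\geq0$, and they are congruent modulo $\hbar$. The commutator $[\Upsilon_\mu,F_i]$ is the component of weight $\mu-\alpha_i$ in $\sum_{\nu<\mu}(u_i'\Upsilon_\nu-\Upsilon_\nu u_i)$. By induction it lies in $\hbar\bU$.

Suppose $\Upsilon_\mu\notin\hbar\bU$. Then for some $k\geq0$ the element $\hbar^k\Upsilon_\mu$ reduces to a nonzero element of $U(\fg)$ of weight $\mu$ that is killed by all $\ad f_i$. This is impossible, because a finite-dimensional $\fg$-module has no lowest weight vector of weight $\mu>0$.
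\end{proof}

\section{Lifting Invariants}\label{section:lifting}

We prove Theorem A in a vector valued form. The advantage is that vector valued invariants can be multiplied and contracted, so only two kinds of them have to be lifted directly.

\subsection{Covariants}
Fix a $\theta$-stable set $J$. For a $\bU$-lattice $V$, let $C(V)$ be the set of all $c=\sum_ib_i\otimes v_i\in\check\cB\otimes_{\C[[\hbar]]}V$ such that
\[
\sum b_{(1)}b_i\otimes b_{(2)}v_i=\sum b_ib\otimes v_i\qquad\text{for all }b\in\cB_J .
\]
Its reduction $\bar C(V)$ is a subspace of $(U(\fk)\otimes\bar V)^{\fk_J}$, where $\fk_J$ acts on $U(\fk)$ by the adjoint action. Coassociativity and \eqref{eq:coideal} give three rules.
\begin{itemize}
\item[(C1)] If $\sum b_i\otimes v_i\in C(V)$ and $\sum b_k'\otimes w_k\in C(W)$, then $\sum b_ib'_k\otimes v_i\otimes w_k\in C(V\otimes W)$.
\item[(C2)] A $U_J\cT$-linear map $V\to W$ sends $C(V)$ to $C(W)$. By \eqref{eq:full}, a $(\fg_J+\fh_\theta)$-linear map $\bar V\to\bar W$ sends $\bar C(V)$ to $\bar C(W)$.
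\item[(C3)] Identify $\Hom(V,W)$ with $W\otimes V^*$. If $X\in\check\cB\otimes\Hom(V,W)$ satisfies $X\Delta(b)=\Delta(b)X$ for $b\in\cB_J$, then $X\in C(\Hom(V,W))$.
\end{itemize}
To obtain (C3), apply $X\otimes1$ to $1\otimes\sum v_i\otimes v_i^*$, where $\sum v_i\otimes v_i^*$ is the canonical invariant vector of $V\otimes V^*$.

\begin{theorem}\label{theorem:covariants}
For every $\bU$-lattice $W$, we have $\bar C(W)=(U(\fk)\otimes\bar W)^{\fk_J}$.
\end{theorem}

\begin{proof}
Let $G$ be the simply connected group with Lie algebra $\fg$. Choose a $\bU$-lattice $V$ such that $G$ acts faithfully on $\bar V$.

\medskip\noindent
{\bf Step 1:} \emph{$1\otimes w\in\bar C(W)$ for all $W$ and all $w\in\bar W^{\fk_J}$.}
Put $E=\Hom(V,V^\psi)$. By Theorem \ref{theorem:K}, Lemma \ref{lemma:K} and (C3), we have $1\otimes\id\in\bar C(E)$. The group $G$ acts on $\bar E$ by $g\cdot a=\theta(g)ag^{-1}$.

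Let $G_J$ and $S$ be the connected subgroups with Lie algebras $\fg_J$ and $\fh_\theta$, and let $L=G_JS$. The stabilizer of $\id$ in $L$ is $L^\theta=G_J^\theta S$. Since $G_J$ is simply connected, $G_J^\theta$ is connected \cite[Section 8]{St}. So $L^\theta$ is connected, and it fixes $w$. The orbit $L\cdot\id=\{\theta(g)g^{-1}\mid g\in L\}$ is closed in $L$ \cite[Section 2]{R}. It is therefore closed in $\bar E$, as $L$ is a closed subgroup of $SL(\bar V)$.

Consequently the regular map $g\cdot\id\mapsto gw$ extends to a polynomial map $\bar E\to\bar W$. As $L$ is reductive, the extension can be chosen equivariant. Polarizing its homogeneous components gives a finite sum
\[
w=\sum_nf_n(\id^{\otimes n}),\qquad f_n\in\Hom_L(\bar E^{\otimes n},\bar W).
\]
Now apply (C1) and (C2).

\medskip\noindent
{\bf Step 2:} \emph{The Casimir tensor $\Omega_\fk\in\fk\otimes\fk\subset U(\fk)\otimes\fg$ lies in $\bar C(V_{\rm ad})$, where $\bar V_{\rm ad}=\fg$.}
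Since $\psi^2$ reduces to the identity, \eqref{eq:full} gives an isomorphism of $\bU$-lattices $\iota\colon V^{\psi^2}\to V$ that reduces to the identity. The element
\[
\mathbb L=(1\otimes\iota)\,\mathbb K_{V^\psi}\,\mathbb K_V\in\check\cB\otimes\End V
\]
commutes with $\Delta(\cB)$ and reduces to $1$. Hence $(\mathbb L-1)/\hbar\in C(\End V)$. By Lemma \ref{lemma:K} and \eqref{eq:R}, its reduction is
\[
\bigl(\id\otimes(\id+\theta)\bigr)(r+r_{21})+1\otimes a=4\Omega_\fk+1\otimes a
\]
for some $a\in\End\bar V$. Both this reduction and $\Omega_\fk$ are $\fk_J$-invariant, so $a$ is as well. By Step 1 we may subtract $1\otimes a$. Then apply (C2) to a $\fg$-linear projection $\End\bar V\to\fg$.

\medskip\noindent
{\bf Step 3:} \emph{The general case.}
Symmetrization is an equivariant section of the map from the tensor algebra of $\fk$ onto $U(\fk)$. So $(U(\fk)\otimes\bar W)^{\fk_J}$ is spanned by the images of tensors $t\in(\fk^{\otimes n}\otimes\bar W)^{\fk_J}$. Let $\{a_i\}$ be an orthonormal basis of $\fk$, and view $t$ as an element of $\fg^{\otimes n}\otimes\bar W$. By Steps 1 and 2 and (C1),
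\[
\sum_{i_1,\dots,i_n}a_{i_1}\cdots a_{i_n}\otimes(a_{i_1}\otimes\dots\otimes a_{i_n})\otimes t\ \in\ \bar C(V_{\rm ad}^{\otimes2n}\otimes W).
\]
Contract the two copies of $\fg^{\otimes n}$ using the invariant form. The result is the image of $t$, and it lies in $\bar C(W)$ by (C2).
\end{proof}

\subsection{Centralizers}

\begin{corollary}\label{cor:centralizer}
Let $J'\subseteq J$ be $\theta$-stable. Every element of $U(\fk_J)^{\fk_{J'}}$ lifts to an element of $\check\cB_J$ that commutes with $\cB_{J'}$, and hence with $\bB_{J'}$. In particular, central elements of $U(\fk_J)$ lift to elements of $\check\cB_J$ that are central in $\bB_J$.
\end{corollary}

\begin{proof}
For $J=\pi$, this is Theorem \ref{theorem:covariants} for the set $J'$ and the trivial lattice. In general $\fk_J=\fg_J^\theta\oplus\mathfrak z$, where $\mathfrak z\subseteq\fh_\theta$ is the common kernel of the roots in $J$. Elements of $\mathfrak z$ lift to combinations of the central elements $(K_\gamma-1)/\hbar$ with $\gamma\in Q^\theta$ orthogonal to $J$. It remains to apply the first case to the pair $(\fg_J,\fg_J^\theta)$.
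\end{proof}

\begin{corollary}\label{cor:reducible}
Every $\bU$-lattice $V$ is a direct sum of $\bB$-submodules whose reductions are simple $\fk$-modules.
\end{corollary}

\begin{proof}
Let $\bar a\in\End_\fk\bar V$. Lift $1\otimes\bar a$ to $C(\End V)$, with $J=\pi$, and apply the counit $\epsilon$ to the first leg. This gives a lift $a$ of $\bar a$ with $\sum b_{(1)}aS(b_{(2)})=\epsilon(b)a$ for $b\in\cB$, where $S$ is the antipode. Hence
\[
ba=\sum b_{(1)}aS(b_{(2)})b_{(3)}=ab .
\]
So $\End_\bB V\to\End_\fk\bar V$ is onto. Since $\C[[\hbar]]$ is complete, a complete set of primitive orthogonal idempotents lifts.
\end{proof}

\subsection{Specializable Modules}\label{section:specializable}
From now on, modules for $\cB$ and $U$ are finite-dimensional over the field $\mathbb F$ of Puiseux series in $\hbar$. Let $R=\C[[\varpi]]$, where $\varpi=\hbar^{1/n}$ and $n$ may be enlarged as needed. A \emph{$\bB_J$-lattice} is a free $R$-module $\Lambda$ of finite rank with a $\C[[\hbar]]$-algebra map $\bB_J\to\End_R\Lambda$. Its reduction $\bar\Lambda=\Lambda/\varpi\Lambda$ is a $\fk_J$-module.

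A $\cB$-module is \emph{specializable} if it has a basis in which $\hat\cB$ acts by matrices over some such $R$. By continuity, this means that it has the form $\mathbb F\otimes_R\Lambda$ for a $\bB$-lattice $\Lambda$.

If $\bar\Lambda$ is simple, then the image of $\bB_J$ spans $\End_R\Lambda$, by Burnside's theorem and Nakayama's lemma. In that case $\mathbb F\otimes\Lambda$ is simple, and an $R$-linear operator commuting with $\bB_J$ is a scalar. For the converse, fix central elements $z_1,\dots,z_l\in\check\cB$ that lift generators of the center of $U(\fk)$.

\begin{lemma}\label{lemma:simple}
Let $M=\mathbb F\otimes\Lambda$ be a simple specializable $\cB$-module.
\begin{itemize}
\item[(i)] $\bar\Lambda$ is a simple $\fk$-module.
\item[(ii)] Among such modules, $M$ is determined by the scalars by which the $z_i$ act.
\item[(iii)] If $\fk$ is semisimple, then $M$ is determined by $\bar\Lambda$.
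\end{itemize}
\end{lemma}

\begin{proof}
Let $\Lambda'\ne0$ be any $\bB$-lattice on which each $z_i$ acts by a scalar. Let $D\subseteq\End_R\Lambda'$ be the $R$-span of the image of $\bB$. Then $D/\varpi D$ is a finite-dimensional quotient of $U(\fk)$ in which the center maps to scalars. A finite-dimensional $\fk$-module with a central character is semisimple and isotypic. So $D/\varpi D=\End L$ for a simple $\fk$-module $L$.

Lift a primitive idempotent to $e\in D$. The map $D\to\End_R(De)$ is an isomorphism, since it is one modulo $\varpi$. Thus $\Lambda'$ is a direct sum of copies of $De$, which reduces to $L$. Taking $\Lambda'=\Lambda$ gives (i). Taking the direct sum of two lattices gives (ii).

For (iii), let $\rho$ and $\rho'$ be two actions of $\bB$ on $\Lambda$ that agree modulo $\varpi^k$, where $k\geq1$. Then $(\rho'-\rho)/\varpi^k$ reduces to a derivation $U(\fk)\to\End\bar\Lambda$. It is inner by Whitehead's lemma. So after conjugation by an operator congruent to $1$ modulo $\varpi^k$, the actions agree modulo $\varpi^{k+1}$. In the limit they are equivalent.
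\end{proof}

\section{Constructing Cartan Subalgebras}\label{section:cartan}

Assume $m\geq1$ and fix the chain of Theorem \ref{theorem:chain}. Write $\cB_j$, $\check\cB_j$ and $\bB_j$ for the algebras attached to $J_j$. Choose $y_j\in U(\fk_j)^{\fl_j}$ as in Lemma \ref{lemma:y}. If a Chevalley antiautomorphism $\kappa$ preserving $\cB$ is given, then $*$ preserves $\fk_j$ and the line $\C x_j$. In that case we also arrange that $x_j^*=x_j$ and $y_j^*=y_j$.

\subsection{The First Order Term}
Let $X\in\bB_j$ be a lift of $x_j$. For $u\in U(\fk_j)$ with $[x_j,u]=eu$, $e\in\C$, choose a lift $\tilde u\in\bB_j$ and write
\begin{equation}\label{eq:N}
[X,\tilde u]-e\tilde u=\hbar w .
\end{equation}
Let $N_X(u)$ be the component of $\bar w$ in the $e$-eigenspace of $\ad x_j$. A different lift changes $\bar w$ by an element in the image of $\ad x_j-e$, so $N_X(u)$ is well defined. Since $\ad x_j$ is diagonalizable, $N_X$ extends linearly to $U(\fk_j)$. The Leibniz rule for $[X,\cdot\,]$ shows that $N_X$ is a derivation.

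\begin{lemma}\label{lemma:firstorder}
There is a lift $\check H_j\in\check\cB_j$ of $x_j$ that commutes with $\bB_{j+1}$ and satisfies $N_{\check H_j}=\ad y_j$. If $\kappa$ is given, $\check H_j$ can be chosen fixed by $\kappa$.
\end{lemma}

\begin{proof}
By Corollary \ref{cor:centralizer}, $x_j$ has a lift $X\in\check\cB_j$ commuting with $\bB_{j+1}$. The derivation $N_X$ kills every element that has a lift commuting with $X$. So it kills $x_j$, $\fk_{j+1}$ and the center of $\fk_j$.

The adjoint action on $U(\fk_j)$ is locally finite. By Whitehead's lemma, $N_X$ agrees on $[\fk_j,\fk_j]$ with $\ad v$ for some $v\in U(\fk_j)$. Both derivations vanish on the center of $\fk_j$. Thus $N_X=\ad v$, and $v$ commutes with $\fl_j$.

Use Corollary \ref{cor:centralizer} again to lift $y_j-v$ to an element $Y\in\check\cB_j$ commuting with $\bB_{j+1}$. Put $\check H_j=X+\hbar Y$. Since $y_j-v$ commutes with $x_j$, we get
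\[
N_{\check H_j}=N_X+\ad(y_j-v)=\ad y_j .
\]
If $\kappa$ is given, applying it to \eqref{eq:N} yields $N_{\kappa(\check H_j)}(u^*)=-[y_j,u]^*=[y_j,u^*]$. So $\kappa(\check H_j)$ has the same properties as $\check H_j$, and so does their average.
\end{proof}

\subsection{Splitting a Lattice}

\begin{proposition}\label{prop:split}
Let $\Lambda$ be a $\bB_j$-lattice with simple reduction. Then $\Lambda$ is the direct sum of the eigenspaces of $\check H_j$. Each of them is a $\bB_{j+1}$-lattice with simple reduction. Distinct eigenvalues are incongruent modulo $\varpi\hbar$.
\end{proposition}

\begin{proof}
Write $x_j=x'+x''$ with $x'\in[\fk_j,\fk_j]$ and $x''$ central. A central lift of $x''$ acts on $\Lambda$ by a scalar $c\in R$. The quotient $\Lambda/\hbar\Lambda$ is a $\fk_j$-module of finite dimension over $\C$. On it, $\check H_j-c$ acts as $x'$. This action is diagonalizable, because $x'$ is a semisimple element of a semisimple Lie algebra.

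By Hensel's lemma we therefore have $\Lambda=\bigoplus_{a\in\C}\Lambda_a$ and
\[
\check H_j=c+P+\hbar Y\quad\text{on }\Lambda,
\]
where $P$ acts on $\Lambda_a$ by the scalar $a$ and $Y\in\End_R\Lambda$ preserves each $\Lambda_a$. Both $P$ and $Y$ commute with $\bB_{j+1}$.

Let $u,\tilde u,e,w$ be as in \eqref{eq:N}, with $X=\check H_j$. For an operator $T$ on $\Lambda$, let $T^{(e)}$ be the sum of its blocks $\Lambda_a\to\Lambda_{a+e}$. We have $([P,\tilde u]-e\tilde u)^{(e)}=0$. So \eqref{eq:N} gives $w^{(e)}=[Y,\tilde u^{(e)}]$. Modulo $\varpi$, this says
\[
[y_j,u]=N_{\check H_j}(u)=[\bar Y,u]\quad\text{on }\bar\Lambda .
\]
By Schur's lemma, $\bar Y-y_j$ is a scalar on $\bar\Lambda$.

Now apply Hensel's lemma to $Y$. It gives $\Lambda_a=\bigoplus_{b\in\C}\Lambda_{a,b}$, where $\Lambda_{a,b}$ is stable under $Y$ and $\bB_{j+1}$ and reduces to the $b$-eigenspace of $\bar Y$ in $\bar\Lambda_a$. A nonzero $\bar\Lambda_{a,b}$ is an $\fl_j$-submodule of an eigenspace of $y_j$. By the choice of $y_j$ it is simple over $\fl_j$, and hence over $\fk_{j+1}$. So $\check H_j$ acts on $\Lambda_{a,b}$ by a scalar. This scalar is congruent to $c+a+\hbar b$ modulo $\varpi\hbar$.
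\end{proof}

\subsection{Descent}
The $\check H_j$ involve power series and roots of group-like elements. We remove these with the next lemma. Let $\cB_j^0$ denote the centralizer of $\cT$ in $\cB_j$.

\begin{lemma}\label{lemma:descent}
Suppose $X\in\check\cB_j$ commutes with $\cB_k$. Then $X$ is a finite sum $\sum_i\xi_ib_i$, where $\xi_i\in U(\fh_\theta)((\hbar))$ and each $b_i\in\cB_j$ commutes with $\cB_k^0$. Moreover, $X$ is congruent modulo $\hbar^2\bU$ to an element of $\hat\cB_j$ that commutes with $\cB_k^0$.
\end{lemma}

\begin{proof}
Consider the elements $aK_\gamma$, where $a$ runs over a $\C(q)$-basis of $\C((\hbar))$ and $\gamma$ runs over representatives of $(\mathbb{Q}\pi)^\theta/Q^\theta$. By the triangular decomposition, they are linearly independent over $U$. Write $X=\sum\xi_ib_i$ with distinct $\xi_i$ of this form and $b_i\in\cB_j$.

An element $u\in\cB_k^0$ commutes with every $\xi_i$. Thus $0=[u,X]=\sum\xi_i[u,b_i]$, which forces $[u,b_i]=0$. For the last assertion, use \eqref{eq:dense} to replace each $\xi_i$ by a sufficiently close element of $\C(q)[\cT]$.
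\end{proof}

\subsection{Cartan Subalgebras with Simple Spectrum}

\begin{theorem}\label{theorem:main}
Assume $m\geq1$. Let $\mathcal F$ be a countable set of pairwise nonisomorphic simple specializable $\cB$-modules. There are lifts $H_j\in\hat\cB$ of $x_1,\dots,x_m$ such that the following hold.
\begin{itemize}
\item[(i)] $\cH=\C(q)[\cT][H_1,\dots,H_m]$ is a quantum Cartan subalgebra, and it specializes to $U(\ft)$.
\item[(ii)] On every simple specializable $\cB$-module, $\cH$ is diagonalizable with one-dimensional weight spaces.
\item[(iii)] Distinct members of $\mathcal F$ have no weight in common.
\item[(iv)] If $\kappa$ is given, then $\kappa(H_j)=H_j$ for all $j$.
\end{itemize}
\end{theorem}

\begin{proof}
By Lemmas \ref{lemma:firstorder} and \ref{lemma:descent}, there are $H_j\in\hat\cB_j$ with
\begin{equation}\label{eq:H}
H_j\equiv\check H_j\pmod{\hbar^2\bU},\qquad[H_j,\cB_{j+1}^0]=0 .
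\end{equation}
If $\kappa$ is given, replace $H_j$ by $(H_j+\kappa(H_j))/2$. This preserves \eqref{eq:H} and gives (iv). We first show that \eqref{eq:H} implies (i) and (ii).

\medskip\noindent
{\bf Proof of (i).} Since $\cT\subset\cB^0_{j+1}$, each $H_j$ commutes with $\cT$. Hence $H_k\in\cB_{j+1}^0$ for $k>j$, and $\cH$ is commutative. Let $\{\gamma_i\}$ be a basis of $Q^\theta$. The monomials in the $H_j$ and the $(K_{\gamma_i}-1)/\hbar$ reduce to a basis of $U(\ft)$. So they are linearly independent over $\C(q)$, and a combination of them lies in $\bU$ only if its coefficients are regular at $q=1$. Every element of $\cH$ is such a combination times an element of $\cT$. This proves (i).

\medskip\noindent
{\bf Proof of (ii).} Let $\mathbb F\otimes\Lambda$ be simple. By Lemma \ref{lemma:simple}, $\bar\Lambda$ is simple. Apply Proposition \ref{prop:split} to $\Lambda$ with $j=1$, then to each summand with $j=2$, and so on. As $\fk_{m+1}=\fh_\theta$ is abelian, the final summands have rank one. We obtain a basis of $\Lambda$ consisting of joint eigenvectors for the $\check H_j$. For any two basis vectors, the eigenvalues of some $\check H_j$ are incongruent modulo $\varpi\hbar$.

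So for generic $t_j\in\C$, the operator $\sum t_j\check H_j$ is diagonal with entries $d_i$ that are pairwise incongruent modulo $\varpi\hbar$. In particular $d_i-d_k$ divides $\hbar$ for $k\neq i$. By \eqref{eq:H}, the element $H=\sum t_jH_j$ acts as $\operatorname{diag}(d_i)+\hbar^2Z$ for a matrix $Z$ over $R$.

Fix $i$ and let $s$ be a variable. In the matrix $d_i+\hbar^2s-H$, divide row $i$ by $\hbar^2$ and each row $k\neq i$ by $d_i-d_k$. The resulting determinant lies in $R[s]$ and is congruent to $s-Z_{ii}$ modulo $\varpi$. By Hensel's lemma it has a root in $R$. So $H$ has an eigenvalue congruent to $d_i$ modulo $\hbar^2$. These eigenvalues are distinct for distinct $i$. Thus $H$ has simple spectrum, and (ii) follows because $\cH$ is commutative.

\medskip\noindent
{\bf Proof of (iii).} Apply Lemma \ref{lemma:descent} to the central elements $z_1,\dots,z_l$. We obtain finitely many $b_i\in\cB$, commuting with $\cB_1^0$, whose span over $U(\fh_\theta)((\hbar))$ contains all the $z_k$. After rescaling, $b_i\in\hbar^2\bU$. If $\kappa$ is given, replace each $b_i$ by the two fixed elements $b_i+\kappa(b_i)$ and $\sqrt{-1}\,(b_i-\kappa(b_i))$.

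For real numbers $\tau_i$, replacing $H_1$ by $H_1+\sum\tau_ib_i$ preserves \eqref{eq:H} and (iv). The $b_i$ commute with $\cH$. So by (ii) they preserve every weight line, and the weight lines do not depend on $(\tau_i)$.

Consider weight lines in two distinct members of $\mathcal F$ on which $\cT$ acts in the same way. By \eqref{eq:dense}, so does $U(\fh_\theta)((\hbar))$. Lemma \ref{lemma:simple}(ii) then shows that some $b_i$ has different eigenvalues on the two lines. Hence $H_1+\sum\tau_ib_i$ separates them for all $(\tau_i)$ outside a proper affine subspace. There are only countably many such pairs of lines, so one choice of $(\tau_i)$ works for all of them.
\end{proof}

We may take $\mathcal F$ to represent the simple $\cB$-submodules of type $1$ modules for $U$. If $\fk$ is semisimple, Lemma \ref{lemma:simple}(iii) allows us to take all simple specializable modules. Together with the next result, this proves Theorem B.

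\begin{corollary}\label{cor:main}
The algebra $\cH$ acts semisimply on every finite-dimensional $U$-module of type $1$. Its centralizer in $\cB$ is commutative, and so is the only maximal commutative subalgebra of $\cB$ containing $\cH$. If $\kappa$ is given, $\cH$ also acts semisimply on every finite-dimensional unitary $\cB$-module.
\end{corollary}

\begin{proof}
By Corollary \ref{cor:reducible}, a type $1$ module is a direct sum of simple specializable $\cB$-modules. On each summand, both $\cH$ and its centralizer are diagonal in a weight basis. This gives the first assertion. It also gives the second, since an element of $U$ that kills all such modules is zero. For the third, $\cH$ is stable under $\kappa$, so the orthogonal complement of an $\cH$-submodule is again a submodule, as in \cite[Section 3.4]{L2}.
\end{proof}

\section{An Example: Type AIV}\label{section:example}

We show that the splitting of classical weights cannot always be avoided. Let $\fg=\mathfrak{sl}_3$ and $\fk\cong\mathfrak{gl}_2$. Let $\cB$ be generated by
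\[
e=F_1+E_2K_1^{-1},\qquad f=F_2+qE_1K_2^{-1},\qquad k^{\pm1}=(K_1^{-1}K_2)^{\pm1}.
\]
Write $[n]=(q^n-q^{-n})/(q-q^{-1})$ and $\{n\}=q^n+q^{-n}$. Among the relations of $\cB$ (see \cite[Section 7]{Ko1}) are
\begin{equation}\label{eq:rel}
ke=q^3ek,\qquad kf=q^{-3}fk,\qquad f^2e-[2]fef+ef^2=-[2](qk+q^{-1}k^{-1})f .
\end{equation}
The only Cartan subalgebra of $\fk$ containing $\fh_\theta=\C(h_2-h_1)$ is $\ft=\fh_\theta\oplus\C[\bar e,\bar f]$.

The simple $\cB$-modules are described in \cite{AKR}. We need one family of them. The element $h_2-h_1$ has eigenvalues $2$ and $-1$ on the standard module $\C^2$ of $GL_2\subset SL_3$. So for integers $a,b\geq0$, its eigenvalues on $S^{a+b}\C^2\otimes\det^{a-2b}$ are $3a,3a-3,\dots,-3b$. This module occurs in some $SL_3$-module. By Corollary \ref{cor:reducible}, it lifts to a summand $L_{a,b}$ of a type $1$ module for $U$. This summand has a basis $v_t$, $-a\leq t\leq b$, with
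\[
kv_t=q^{-3t}v_t,\qquad fv_t=v_{t+1},\qquad ev_t=g_tv_{t-1},
\]
where $v_{b+1}=0$ and we set $g_{-a}=g_{b+1}=0$. Relation \eqref{eq:rel} gives
\begin{equation}\label{eq:rec}
g_t-[2]g_{t+1}+g_{t+2}=-[2]\{3t+2\}
\end{equation}
for $-a\le t<b$. The unique solution with these boundary values is
\[
g_t=[a+t]\,[b+1-t]\,\{t+b-a\}.
\]
This formula satisfies \eqref{eq:rec} for all $t\in\mathbb Z$. At $q=1$, the vector $v_0$ is killed by $\fh_\theta$, and $[\bar e,\bar f]$ acts on it by $2(b-a)$. So its classical weight depends only on $d=b-a$.

\begin{proposition}\label{prop:example}
Let $\cH$ be any quantum Cartan subalgebra of $\cB$. For every $d\in\mathbb Z$, with at most one exception, the vectors $v_0\in L_{a,a+d}$ have infinitely many different weights for $\cH$. In particular, there is a finite-dimensional $U$-module on which $\cH$ has more weights than $\ft$ has on its specialization.
\end{proposition}

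\begin{proof}
Choose $H\in\cH$ specializing to $[\bar e,\bar f]$. It commutes with $k$, so it is a combination of words in $e,f,k^{\pm1}$ with equally many letters $e$ and $f$. Such a word acts on $v_0$ by a power of $q$ times a product of factors $g_t$. The power and the indices $t$ depend only on the word. This remains true when the word leaves the range $-a\leq t\leq b$, because the product then contains $g_{-a}$ or $g_{b+1}$.

By \eqref{eq:rec}, each $g_t$ is an affine function of $(g_0,g_1)$ with coefficients independent of $a$ and $b$. Hence there is a single polynomial $p$ over $\C(q)$ such that $Hv_0=p(g_0,g_1)v_0$ in every $L_{a,b}$.

Since $[a+1][b]-[a][b+1]=[b-a]$, the points $(g_0,g_1)$ with $b-a=d$ form an infinite subset of the line
\[
\ell_d:\quad\frac{g_1}{\{d+1\}}-\frac{g_0}{\{d\}}=[d].
\]
If $p$ takes only finitely many values at these points, then it is constant on $\ell_d$, and the constant specializes to $2d$. The slopes $\{d+1\}/\{d\}$ are pairwise distinct, so any two of the lines meet. Therefore this can happen for at most one $d$.

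Finally, specialization maps the weights of $\cH$ on a type $1$ module onto the weights of $\ft$ on its reduction. We have shown that this map is not always injective.
\end{proof}

\end{document}
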